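\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\EH}{E_{\rm H}}
\newcommand{\EX}{E_{\rm X}}
\newcommand{\EHF}{E_{\rm HF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Hartree--Fock coercivity from a three-point identity]
{Hartree--Fock coercivity for twisted bilayer graphene
from a three-point identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stubbs and Zworski \cite{SZ26} proved that, at a simple magic angle of the
chiral model of twisted bilayer graphene, the Hessian of the flat band
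Hartree--Fock functional is strictly coercive at both minimisers. We give a
short direct proof. A telescoping identity bounds a variation at one
quasi-momentum by the exchange terms on the three sides of a triangle.
Averaging over triangles gives the theorem, with a formula for the constant.
Neither Chern numbers nor weak limits are needed. The same inequality shows
that the energy of any half-filled projection field controls its distance to
the two minimisers.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intr}

This note gives an elementary proof of the coercivity theorem of Stubbs and
Zworski \cite[Theorem~2]{SZ26} for interacting electrons in twisted bilayer
graphene (TBG). The one-body Hamiltonian is the chiral limit \cite{TKV19} of
the Bistritzer--MacDonald model \cite{BM11}. The interaction is that of
Becker, Lin and Stubbs \cite{BLS25,SBL25}, with quasi-momenta ranging over the
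whole torus $\T=\C/\Lambda^*$.

We begin by recalling the problem; definitions are in
\S\S\ref{s:rev}--\ref{s:flat}. At a simple magic angle the zero modes form two
line bundles $E_\pm$ over $\T$. A half-filled state is a field $\Pi(k)$ of
orthogonal projections on $E_+\oplus E_-$ of average rank one. The
Hartree--Fock energy $\EHF(\Pi)$ is minimised by the projections $\Pi_\pm$
onto $E_\pm$ (Theorem~\ref{t:1}). The main result of \cite{SZ26}, which is
Theorem~\ref{t:2} below, states that
\begin{equation}
\label{eq:main}
 \Hess_{\Pi_\pm}\EHF(\varphi,\varphi)\geq c\int_\T|\varphi(k)|^2\,dk,
 \qquad c>0 .
\end{equation}

The proof in \cite{SZ26} is by contradiction. Polar decomposition and a matrix
inequality replace the form factors by rotations, and these are averaged into
a compact smoothing operator. If \eqref{eq:main} fails, a weak limit gives a
null vector. That vector is shown to be smooth and nowhere zero, which is
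excluded by the computation of the Chern numbers of $E_\pm$ in \cite{BHZ25}.

None of these steps is used here. A variation is a scalar function $\psi$ with
$|\psi|=|\varphi|$, and the Hessian is a weighted integral of $|\delta|^2$,
where
\[
 \delta(k,l)=a(k,l)\psi(k)-\overline{a(k,l)}\psi(l)
\]
and $a(k,l)$ is the overlap of two Bloch functions. Eliminating $\psi(l)$ and
$\psi(m)$ from three such expressions gives
\begin{equation}
\label{eq:idea}
 2\,\big|\Im\big(a(k,l)a(l,m)a(m,k)\big)\big|\,|\psi(k)|
 \leq|\delta(k,l)|+|\delta(l,m)|+|\delta(m,k)| .
\end{equation}
One differentiation of the zero mode equation shows that the coefficient on
the left is nonzero for some small triangles at every $k$. Squaring and
integrating \eqref{eq:idea} then proves \eqref{eq:main}, with $c$ given by a
formula. In Theorem~\ref{t:3} we use the same estimate to obtain the global
bound
\[
 \EHF(\Pi)-\EHF(\Pi_+)\geq c'\min_\pm\|\Pi-\Pi_\pm\|_{L^2}^2,\qquad c'>0 .
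\]
This contains the other result of \cite{SZ26}, that there are no further
minimisers. The only theorem about TBG which we quote is \eqref{eq:dim}, which
is needed to define $E_\pm$.

We end with the origins of the ideas. Theorem~\ref{t:1} and the formula for
the Hessian are taken from \cite{SZ26}, which builds on \cite{BLS25,SBL25}; we
include proofs for completeness. The triple product in \eqref{eq:idea} is
Bargmann's invariant \cite{Ba64}. Its expansion \eqref{eq:curv} reflects the
holomorphic dependence of the Bloch functions on $k$, emphasised by Ledwith,
Tarnopolsky, Khalaf and Vishwanath \cite{LTKV20}. Bultinck, Chatterjee and
Zaletel \cite{BCZ20} compared coherence between opposite Chern bands to a
superconductor in a magnetic field. From that point of view our estimate is a
nonlocal analogue of the lower bound for a planar magnetic Laplacian by its
field, see Avron, Herbst and Simon \cite{AHS78}. The closest argument known to
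us is due to Colin de Verdi\`ere, Torki-Hamza and Truc \cite[\S2.4]{CTT11}.
They bound a magnetic Laplacian on a graph from below by an effective
potential, obtained by covering the graph with small subgraphs such as
triangles.

\section{The chiral model and its flat band}
\label{s:rev}

We use the coordinates of \cite[\S2]{SZ26}:
\[
 \omega=e^{2\pi i/3},\quad \Lambda=\mathbb Z\oplus\omega\mathbb Z,\quad
 \Lambda^*=\tfrac{4\pi i}{\sqrt3}\Lambda,\quad K=\tfrac43\pi,\quad
 \langle z,\zeta\rangle=\Re(z\bar\zeta).
\]
Let $\Omega^*$ be a fundamental parallelogram of $\Lambda^*$. With
$D_{\bar z}=-i\partial_{\bar z}$ and $\alpha,k\in\C$, put
\[
 D=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\
 \alpha U(-z)&2D_{\bar z}\end{pmatrix},
 \qquad
 H_k=\begin{pmatrix}0&D^*+\bar k\\ D+k&0\end{pmatrix}.
\]
The potential $U$ is as in \cite{SZ26,BHZ26}. In particular it is smooth, and
\[
 U(z+\gamma)=e^{i\langle\gamma,K\rangle}U(z)\ \ (\gamma\in\Lambda),\qquad
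 U(\omega z)=\omega U(z),\qquad \overline{U(\bar z)}=-U(-z).
\]
The operator $D$ acts on
\[
 L^2_0=\big\{u\in L^2_{\rm loc}(\C;\C^2):\
 u(z+\gamma)=\operatorname{diag}
 (e^{-i\langle\gamma,K\rangle},e^{i\langle\gamma,K\rangle})u(z),\
 \gamma\in\Lambda\big\}
\]
with domain $H^1_0=H^1_{\rm loc}\cap L^2_0$. The inner product is
$(u,v)=\int_{\C/\Lambda}u\cdot\bar v$. For $p\in\Lambda^*$, multiplication by
$e^{-i\langle z,p\rangle}$ conjugates $H_k$ to $H_{k+p}$ and identifies the
fibres over $k$ and $k+p$. (The opposite sign convention for the Bloch
transform amounts to relabelling $k$ as $-k$.)

Throughout, $\alpha$ is a \emph{simple magic} parameter: $\ker H_k\neq0$ for
all $k$, and $\dim\ker H_k=2$ for some $k$. By a theorem of Becker, Humbert
and Zworski \cite[Theorem~1]{BHZ26}, we then have
\begin{equation}
\label{eq:dim}
 \dim\ker(D+k)=\dim\ker(D^*+\bar k)=1\quad\text{for all }k\in\C .
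\end{equation}
These kernels are the fibres of $E_+$ and $E_-$, and
$E_k:=\ker H_k=E_{+,k}\oplus E_{-,k}$. Let $P(k)$ be the orthogonal projection
of $L^2_0$ onto $\ker(D+k)$. Since $0$ is an isolated eigenvalue of $H_k$ of
constant multiplicity, the Riesz formula shows that $P(k):L^2_0\to H^1_0$ is
smooth in $k$.

The maps
\[
 \mathscr Qu(z)=\overline{u(-z)},\qquad
 \mathscr Eu(z)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}u(-z)
\]
are, respectively, antiunitary and unitary on $L^2_0$. Direct computation
gives the standard symmetries $\mathscr QD=D^*\mathscr Q$ and
$\mathscr ED=-D\mathscr E$, see \cite[\S2.1]{BHZ25}.

Choose unit vectors $u_k\in\ker(D+k)$ measurably for $k\in\Omega^*$, and
extend the choice by $u_{k+p}=e^{-i\langle z,p\rangle}u_k$, $p\in\Lambda^*$.
Then $\mathscr Qu_k$ spans $\ker(D^*+\bar k)$ and obeys the same rule. Thus
$u_k,\mathscr Qu_k$ is a measurable orthonormal frame of $E$ over $\T$. We
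always write fields of endomorphisms of $E$ in this frame, as
$\Lambda^*$-periodic $2\times2$ matrix functions. Finally, $\mathscr Eu_k$
spans $\ker(D-k)$, so that
\begin{equation}
\label{eq:even}
 |u_{-k}(-z)|=|u_k(z)| .
\end{equation}

\section{The interaction on the flat band}
\label{s:flat}

\subsection{Form factors}

For $k,l\in\C$, the orthogonal projection from $E_l$ to $E_k$ has the matrix
\begin{equation}
\label{eq:A}
 A(k,l)=\begin{pmatrix}a(k,l)&0\\0&\overline{a(k,l)}\end{pmatrix},
 \qquad a(k,l):=(u_l,u_k),\qquad |a(k,l)|\leq1 .
\end{equation}
In \cite{SZ26}, $A(k-\eta,k)$ is denoted by $\Lambda_\eta(k)$. We have
$a(k+p,l+p)=a(k,l)$ for $p\in\Lambda^*$. Functions of $n$ quasi-momenta with
this invariance will be integrated over $\C^n/\Lambda^*$. This means that one
variable, no matter which, ranges over $\Omega^*$ and the others over $\C$.

The numbers $a(k-p,l)$, $p\in\Lambda^*$, are the Fourier coefficients of the
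$\Lambda$-periodic function $u_l\cdot\bar u_k$. For $k\in\Omega^*$ the vectors
$u_k=P(k)u_k$ are bounded in $H^1_0$, hence in $L^4$. Parseval's identity
therefore gives
\begin{equation}
\label{eq:parseval}
 \sup_{k,l}\sum_{p\in\Lambda^*}|a(k-p,l)|^2<\infty,
 \qquad\text{and so}\qquad
 \sup_l\int_\C|a(k,l)|^2\,dk<\infty .
\end{equation}

\subsection{The Hartree--Fock functional at half-filling}

Of the Fourier transform of the interaction potential we assume only that it
is measurable and that, for some $C,\varepsilon_V>0$,
\begin{equation}
\label{eq:V}
 0\leq\widehat V(\eta)\leq C(1+|\eta|^{-1}),\qquad
 \widehat V(\eta)>0\ \text{ for }|\eta|<\varepsilon_V .
\end{equation}
This covers all potentials allowed in \cite{SZ26}. A \emph{half-filled state}
is a measurable field of orthogonal projections $\Pi(k)$ on $E_k$ such that
$Q:=2\Pi-I$ satisfies $\int_\T\tr Q\,dk=0$. The projections $\Pi_\pm$ onto
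$E_\pm$ correspond to $Q_\pm=\pm\operatorname{diag}(1,-1)$.

Put $\kappa=(16\pi^2|\T|)^{-1}$. The functional of \cite[\S3.2]{SZ26} is
$\EHF=\EH+\EX$, where
\begin{gather*}
 \EH(\Pi)=\kappa\sum_{p\in\Lambda^*\setminus0}\widehat V(p)|F_p(Q)|^2,
 \qquad F_p(Q):=\int_\T\tr\big(A(k-p,k)Q(k)\big)\,dk,\\
 \EX(\Pi)=-\kappa\int_{\C^2/\Lambda^*}\widehat V(l-k)
 \tr\big(A(k,l)Q(l)A(k,l)^*Q(k)\big)\,dk\,dl .
\end{gather*}
We left out the term $p=0$ because $F_0(Q)=0$ at half-filling.

Let $\|\cdot\|_{\mathcal L_2}$ be the Hilbert--Schmidt norm. For a Hermitian
matrix field $X$ with
$\|X\|_{L^2}^2:=\int_\T\|X(k)\|_{\mathcal L_2}^2\,dk<\infty$, define
\begin{equation}
\label{eq:D}
\begin{split}
 \cD(X):={}&\kappa\sum_{p\in\Lambda^*\setminus0}\widehat V(p)|F_p(X)|^2\\
 &+\frac\kappa2\int_{\C^2/\Lambda^*}\widehat V(l-k)\,
 \|X(k)A(k,l)-A(k,l)X(l)\|_{\mathcal L_2}^2\,dk\,dl .
\end{split}
\end{equation}

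\begin{thm}[\cite{SZ26}]
\label{t:1}
The quadratic form $\cD$ is nonnegative and bounded on $L^2$. For every
half-filled state,
\begin{equation}
\label{eq:square}
 \EHF(\Pi)-\EHF(\Pi_\pm)=\cD(Q)=\cD(Q-Q_\pm).
\end{equation}
In particular, $\Pi_+$ and $\Pi_-$ are minimisers.
\end{thm}

\begin{proof}
The sum in \eqref{eq:D} is $\mathcal O(\|X\|_{L^2}^2)$ by the Cauchy--Schwarz
inequality and \eqref{eq:parseval}. The integrand is at most
\[
 2\widehat V(l-k)|a(k,l)|^2
 \big(\|X(k)\|_{\mathcal L_2}^2+\|X(l)\|_{\mathcal L_2}^2\big).
\]
By \eqref{eq:parseval}, \eqref{eq:V} and $|a(k,l)|=|a(l,k)|\leq1$, the
integral of $\widehat V(l-k)|a(k,l)|^2$ in either variable is bounded
uniformly in the other. Hence $\cD$ is bounded, and $\EX$ converges
absolutely.

For self-adjoint involutions $Q,Q'$ we have
\[
 \|Q'A-AQ\|_{\mathcal L_2}^2=2\|A\|_{\mathcal L_2}^2-2\tr(AQA^*Q'),
\]
so $\EHF(\Pi)-\cD(Q)$ does not depend on $\Pi$. It remains to see that the
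linear expressions squared in \eqref{eq:D} vanish at $X=Q_\pm$. The constant
diagonal matrices $Q_\pm$ commute with $A(k,l)$. Also,
\[
 F_p(Q_\pm)=\pm2i\int_\T\Im a(k-p,k)\,dk
 =\mp2i\int_\T\int_{\C/\Lambda}\sin\langle z,p\rangle\,|u_k(z)|^2\,dz\,dk=0,
\]
since by \eqref{eq:even} the integrand is odd in $(k,z)$.
\end{proof}

\section{Strict coercivity}
\label{s:coer}

\subsection{Tangent vectors}

As in \cite[\S4]{SZ26}, let $\Pi_t$ be a $C^2$ curve of rank-one projection
fields of class $H^2$ with $\Pi_0=\Pi_\pm$, and let $\varphi$ be its tangent
vector at $t=0$. By definition,
\[
 \Hess_{\Pi_\pm}\EHF(\varphi,\varphi)=\partial_t^2\EHF(\Pi_t)|_{t=0}.
\]
We represent $\varphi$ by $X=\partial_tQ_t|_{t=0}$. In \cite{SZ26} this field
is written as $\varphi\cdot\sigma$ using Pauli matrices, so that
$|\varphi(k)|^2=\frac12\|X(k)\|_{\mathcal L_2}^2$. Differentiating $Q_t^2=I$
gives $XQ_\pm+Q_\pm X=0$, that is,
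\[
 X=\begin{pmatrix}0&\bar\psi\\ \psi&0\end{pmatrix},
 \qquad|\psi(k)|=|\varphi(k)| .
\]
The map $\varphi\mapsto\psi$ identifies the $L^2$ completion $\mathcal H_\pm$
of the tangent space with $L^2(\T;\C)$.

By \eqref{eq:square} the Hessian equals $2\cD(X)$. Since $A$ is diagonal,
$F_p(X)=0$, and the matrix $X(k)A(k,l)-A(k,l)X(l)$ is off-diagonal with
entries $\delta$ and $\bar\delta$, where
\begin{equation}
\label{eq:delta}
 \delta(k,l):=a(k,l)\psi(k)-\overline{a(k,l)}\psi(l).
\end{equation}
Therefore, at either minimiser,
\begin{equation}
\label{eq:hess}
 \Hess_{\Pi_\pm}\EHF(\varphi,\varphi)=2\cD(X)
 =2\kappa\int_{\C^2/\Lambda^*}\widehat V(l-k)|\delta(k,l)|^2\,dk\,dl .
\end{equation}

\subsection{The lower bound for the Hessian}

The Bargmann invariant
\[
 B(k_1,k_2,k_3):=a(k_1,k_2)a(k_2,k_3)a(k_3,k_1)
 =\tr\big(P(k_1)P(k_2)P(k_3)\big)
\]
does not depend on the phases of the $u_k$, and it is continuous. Let
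$w(\eta)=\min(\widehat V(\eta),1)$ for $|\eta|<1$ and $w(\eta)=0$ otherwise.
Put
\begin{equation}
\label{eq:rho}
 \rho(k):=\int_{\C^2}w(\xi)w(\eta-\xi)w(-\eta)
 \big(\Im B(k,k+\xi,k+\eta)\big)^2\,d\xi\,d\eta .
\end{equation}
By dominated convergence, $\rho$ is a continuous function on $\T$.

\begin{thm}
\label{t:2}
Let $\alpha$ be a simple magic parameter and let $\widehat V$ satisfy
\eqref{eq:V}. Then $\Hess_{\Pi_\pm}\EHF$ extends to a bounded quadratic form
on $\mathcal H_\pm$, and for all $\varphi\in\mathcal H_\pm$,
\[
 \Hess_{\Pi_\pm}\EHF(\varphi,\varphi)\geq c\int_\T|\varphi(k)|^2\,dk,
 \qquad c:=\frac{8\kappa}{9\pi}\min_\T\rho>0 .
\]
\end{thm}

\begin{proof}
The bounded extension is given by \eqref{eq:hess} and Theorem~\ref{t:1}.

Let $\psi\in L^2(\T;\C)$. For $k_1,k_2,k_3\in\C$ write $a_{ij}=a(k_i,k_j)$,
$\delta_{ij}=\delta(k_i,k_j)$ and $B=a_{12}a_{23}a_{31}$. Then
\begin{equation}
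\label{eq:three}
 (B-\bar B)\,\psi(k_1)
 =a_{23}a_{31}\,\delta_{12}+\bar a_{12}a_{31}\,\delta_{23}
 +\bar a_{12}\bar a_{23}\,\delta_{31},
\end{equation}
because on inserting \eqref{eq:delta} the terms with $\psi(k_2)$ and
$\psi(k_3)$ cancel. As $|a_{ij}|\leq1$,
\[
 4(\Im B)^2|\psi(k_1)|^2
 \leq3\big(|\delta_{12}|^2+|\delta_{23}|^2+|\delta_{31}|^2\big).
\]
Multiply by $W=w(k_2-k_1)w(k_3-k_2)w(k_1-k_3)$ and integrate over
$\C^3/\Lambda^*$. By cyclic symmetry the three terms on the right have the
same integral. Since $\int_\C W\,dk_3\leq\pi\widehat V(k_2-k_1)$, we obtain
\begin{equation}
\label{eq:key}
 4\int_\T\rho(k)|\psi(k)|^2\,dk
 \leq9\pi\int_{\C^2/\Lambda^*}\widehat V(l-k)|\delta(k,l)|^2\,dk\,dl .
\end{equation}
In view of \eqref{eq:hess}, it only remains to show that $\rho(k)>0$ for every
$k$.

Fix $k$ and let $u=u_k$. For small $\xi\in\C$ put
$g(\xi)=P(k+\xi)u/(P(k+\xi)u,u)$. This is a smooth $H^1_0$-valued function,
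and
\[
 (D+k+\xi)g(\xi)=0,\qquad g(0)=u,\qquad g(\xi)-u\perp u .
\]
Differentiating the equation at $\xi=0$ gives
\[
 (D+k)\,\partial_{\bar\xi}g(0)=0,\qquad (D+k)\,\partial_\xi g(0)=-u .
\]
Thus $\partial_{\bar\xi}g(0)$ is a multiple of $u$ which is orthogonal to $u$,
and so it vanishes, while $h:=\partial_\xi g(0)\neq0$. Hence
$g(\xi)-u=\xi h+\mathcal O(|\xi|^2)$. Using $g(\xi)-u\perp u$ again, we find
for small $t>0$ that
\begin{equation}
\label{eq:curv}
 \Im B(k,k+t,k+it)
 =\Im\frac{1+\big(g(it)-u,\,g(t)-u\big)}{\|g(t)\|^2\,\|g(it)\|^2}
 =t^2\|h\|^2+\mathcal O(t^3)>0 .
\end{equation}
Take such a $t$ with $2t<\min(1,\varepsilon_V)$. The integrand in
\eqref{eq:rho} is then positive in a neighbourhood of $(\xi,\eta)=(t,it)$, and
so $\rho(k)>0$.
\end{proof}

\noindent
{\bf Remark.}
Up to normalisation, $\|h\|^2$ in \eqref{eq:curv} is the Berry curvature of
$E_+$ at $k$. The argument of \cite{SZ26} uses only its integral, the Chern
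number, and so is insensitive to zeros of the curvature. In the chiral model
the equation $(D+k)h=-u$ shows that there are no zeros, and this is why a
local argument is enough.

\subsection{A global bound}

Theorem~\ref{t:2} did not rely on knowing that $\Pi_\pm$ are the only
minimisers \cite[Theorem~1]{SZ26}. That fact also follows from
\eqref{eq:key}, in a quantitative form.

\begin{thm}
\label{t:3}
Under the assumptions of Theorem~\ref{t:2} there is $c'>0$ such that every
half-filled state satisfies
\[
 \EHF(\Pi)-\EHF(\Pi_+)\geq c'\min_\pm\|\Pi-\Pi_\pm\|_{L^2}^2 .
\]
\end{thm}

\begin{proof}
Let $q_\pm$ be the diagonal entries of $Q$, let $\psi$ be its lower left
entry, and define $\delta$ by \eqref{eq:delta}. By half-filling the means of
$q_\pm$ are $\pm s$ for some $s\in\mathbb R$. Dropping the sum in
\eqref{eq:D} gives
\[
 \cD(Q)\geq\frac\kappa2\int_{\C^2/\Lambda^*}\widehat V(l-k)
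 \Big(2|\delta(k,l)|^2+|a(k,l)|^2\sum_\pm|q_\pm(k)-q_\pm(l)|^2\Big)dk\,dl .
\]
The first term controls $\int_\T|\psi|^2$ by \eqref{eq:key}. For the second,
note that $|a(k,l)|^2=\tr(P(k)P(l))$. By continuity and periodicity there is
$r>0$ such that this is at least $\frac12$ for $|k-l|<r$. For
$q=\sum_{\gamma\in\Lambda}\hat q(\gamma)e^{i\langle\gamma,k\rangle}$ in
$L^2(\T)$,
\begin{gather*}
 \int_{|\eta|<r}w(\eta)\int_\T|q(k+\eta)-q(k)|^2\,dk\,d\eta
 =|\T|\sum_{\gamma\in\Lambda}m_\gamma|\hat q(\gamma)|^2,\\
 m_\gamma:=2\int_{|\eta|<r}w(\eta)(1-\cos\langle\gamma,\eta\rangle)\,d\eta .
\end{gather*}
We have $m_\gamma>0$ for $\gamma\neq0$, and by the Riemann--Lebesgue lemma
$m_\gamma$ has a positive limit as $|\gamma|\to\infty$. So
$\inf_{\gamma\neq0}m_\gamma>0$, and the second term controls
$\int_\T|q_\pm\mp s|^2$. Altogether,
\[
 \cD(Q)\geq c'\|Q-sQ_+\|_{L^2}^2
\]
with $c'>0$ independent of $Q$.

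Choose the sign for which $sQ_+=|s|Q_\pm$. Since $\|Q\|_{L^2}=\|Q_\pm\|_{L^2}$,
\[
 \|Q_\pm-sQ_+\|_{L^2}=\big|\,\|Q\|_{L^2}-\|sQ_+\|_{L^2}\big|
 \leq\|Q-sQ_+\|_{L^2}.
\]
Hence $\|\Pi-\Pi_\pm\|_{L^2}=\frac12\|Q-Q_\pm\|_{L^2}\leq\|Q-sQ_+\|_{L^2}$,
and \eqref{eq:square} completes the proof.
\end{proof}

\end{document}
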